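\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{lm}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sign}{\operatorname{sign}}

\title{\Large\bf Sharp linearization of Filippov vector fields\\ at a common equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider planar Filippov vector fields whose $\mathcal C^1$ pieces are separated by finitely many rays and all vanish at the common endpoint of the rays. For a single switching line, without sliding and with simple eigenvalues, Li and Chen gave a sufficient condition for $\Sigma$-equivalence to the piecewise linear part. We give a necessary and sufficient condition which allows sliding, double eigenvalues and any number of rays. We determine exactly which linear parts force linearizability, in the $\mathcal C^1$ class and in the smoother classes. For these linear parts the equivalence can be taken tangent to the identity, a Dini condition being needed only when no sector contains an eigenvector. We also characterize local structural stability and show that for a switching line there are exactly $31$ phase portraits determined by the linear part, $20$ of them with sliding. In dimension three, linearization fails for an open set of linear parts, even under flat perturbations.
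\end{abstract}

\section{Introduction and statement of the main results}

Let $\mathcal U\subset\R^2$ be the closed disc of radius $1/2$ about the origin $O$. Write $e_\theta=(\cos\theta,\sin\theta)$ and let $J$ be the rotation by $\pi/2$. Fix $k\ge2$ and angles $\theta_0<\theta_1<\dots<\theta_k=\theta_0+2\pi$, and put
$$L_j=\{re_{\theta_j}:r>0\},\qquad S_j=\{re_\theta:r>0,\ \theta_{j-1}\le\theta\le\theta_j\},\qquad \Sigma=\{O\}\cup\bigcup_jL_j,$$
with indices modulo $k$. We study the piecewise smooth vector fields
\begin{equation}\label{sys}
Z(z)=X_j(z)\quad\text{for }z\in S_j\setminus\Sigma,\qquad X_j\in\mathcal C^1(\mathcal U,\R^2),\quad X_j(O)=0,
\end{equation}
completed on $\Sigma$ by the Filippov convention \cite{F}. They form a space $\Omega_*$, which carries the product $\mathcal C^1$-topology. The {\it linear part} $Z_L$ of $Z$ has the pieces $A_jz$, where $A_j=DX_j(O)$. We call $Z$ {\it linearizable} if it is locally $\Sigma$-equivalent to $Z_L$ near $O$ (Definition~\ref{equiv}).

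The closest earlier work is that of Li and Chen \cite{LC}. It concerns the {\it line case}: $\Sigma=\{y=0\}$, with matrices $A^\pm=(a^\pm_{il})$ in $\pm y>0$. By \cite[Theorem 1.1]{LC}, $Z$ is linearizable if $\det A^+\det A^-\ne0$, $a_{21}^+a_{21}^->0$, both matrices have simple eigenvalues, and $O$ is not a center of $Z_L$. Eleven phase portraits occur. The inequality $a^+_{21}a^-_{21}>0$ rules out sliding, and so leaves out an open set of linear parts.

Among other related results, Filippov \cite[Chapter 4]{F} describes singular points on lines of discontinuity by decomposing a neighborhood into sectors, and the return map in the focus-focus case is studied in \cite{CGP}. Singularities of codimension zero and one at the intersection of two switching lines are treated in \cite{LST,BC}. Simpson \cite{S} shows that asymptotic stability of a boundary equilibrium passes from the leading-order truncation to the full system.

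Our first goal is an exact criterion for linearizability. Set
$$R_j(\theta)=\langle A_je_\theta,e_\theta\rangle,\qquad G_j(\theta)=\langle A_je_\theta,Je_\theta\rangle .$$
A {\it characteristic ray} is a ray in some $S_j$ that consists of eigenvectors of $A_j$. It corresponds to a zero of $G_j$ in $[\theta_{j-1},\theta_j]$. A sector $S_j$ is {\it degenerate} if it contains a characteristic ray and $A_j$ has a double eigenvalue. The ray $L_j$ is a {\it sliding ray} if $G_j(\theta_j)G_{j+1}(\theta_j)<0$. Define
$$
\mu_j=\frac{G_{j+1}R_j-G_jR_{j+1}}{G_{j+1}-G_j}\bigg|_{\theta=\theta_j},\qquad
\ell=\frac1\pi\sum_{j=1}^k\int_{\theta_{j-1}}^{\theta_j}\frac{R_j}{G_j}\,d\theta ,
$$
the first on sliding rays and the second when there is no characteristic ray. In the latter situation the orbits of $X_j$ near $O$ run across $S_j$. Following these arcs once counterclockwise, regardless of the direction of time, gives a germ $\Pi:L_0\to L_0$, which we call the {\it holonomy} of $Z$. We use five conditions on the linear part.
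\begin{description}
\setlength{\itemsep}{0pt}
\item[\rm(C1)] $G_j(\theta_{j-1})G_j(\theta_j)\ne0$ for all $j$.
\item[\rm(C2)] $A_jz\ne0$ for all $z\in S_j$ and all $j$.
\item[\rm(C3)] $\mu_j\ne0$ on every sliding ray.
\item[\rm(C4)] If there is no characteristic ray, then $\ell\ne0$.
\item[\rm(C5)] No sector is degenerate.
\end{description}

\begin{thm}\label{criterion}
Let $Z\in\Omega_*$ satisfy {\rm(C1)} and {\rm(C2)}. Then $Z$ is linearizable if and only if the following three statements hold.
\begin{description}
\setlength{\itemsep}{0pt}
\item[\rm(L1)] Every degenerate sector $S_j$ contains a semi-orbit of $X_j$ tending to $O$.
\item[\rm(L2)] Every sliding ray with $\mu_j=0$ consists, near $O$, of pseudoequilibria of $Z$.
\item[\rm(L3)] If there is no characteristic ray and $\ell=0$, then $\Pi$ is the identity near $O$.
\end{description}
In particular, {\rm(C1)--(C5)} imply that $Z$ is linearizable.
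\end{thm}

Theorem~\ref{criterion} is proved in Section 3. In the line case, (C1) and (C2) say that $a_{21}^+a_{21}^-\ne0$ and $\det A^+\det A^-\neq0$. Both rays are sliding rays if $a^+_{21}a^-_{21}<0$, and neither is otherwise. If $\lambda^\pm$ is an eigenvalue of $A^\pm$, the two quantities above, when defined, are
$$
\mu_1=\mu_2=\mu:=\frac{a^-_{21}a^+_{11}-a^+_{21}a^-_{11}}{a^-_{21}-a^+_{21}},\qquad
\ell=\sign(a^+_{21})\frac{{\rm Re}\,\lambda^+}{|{\rm Im}\,\lambda^+|}+\sign(a^-_{21})\frac{{\rm Re}\,\lambda^-}{|{\rm Im}\,\lambda^-|}.
$$
Thus the class $\Omega_1$ linearized in \cite{LC} consists of the fields of the line case that satisfy (C1)--(C5) and have no sliding ray. Theorem~\ref{criterion} applies in particular to every field of the larger class $\Omega_0$ of that paper.

Our second goal is to decide when linearizability is forced by the linear part, and how close to the identity the equivalence can be. Under (C1) and (C2), the matrix of a degenerate sector $S_j$ is not scalar and its eigenvalue $\lambda_j$ is not zero. For such a sector put
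$$
\kappa_j(Z)=\limsup_{S_j\ni z\to O}\frac{|X_j(z)-A_jz|\,\ln^2|z|}{|z|},\qquad
\kappa_j^*=\frac{\lambda_j^2}{4\,\|A_j-\lambda_jI\|},
$$
where $\|\cdot\|$ is the Euclidean operator norm. We say that $Z$ satisfies the {\it Dini condition} if $\int_0^{1/2}\omega(r)\,dr/r<\infty$, where $\omega(r)=\max_j\max_{|z|\le r}\|DX_j(z)-A_j\|$.

\begin{thm}\label{sharp}
Let $A_1,\dots,A_k$ be arbitrary real $2\times2$ matrices, and consider the fields $Z\in\Omega_*$ with this linear part.
\begin{description}
\setlength{\itemsep}{0pt}
\item[\rm(1)] If {\rm(C1)--(C4)} hold and $\kappa_j(Z)<\kappa_j^*$ for every degenerate sector, then $Z$ is linearizable. If in addition there is a characteristic ray, or $Z$ satisfies the Dini condition, then the equivalence $H$ can be chosen so that
\begin{equation}\label{tangent}
H(z)=z+o(|z|)\qquad\text{as }z\to O.
\end{equation}
\item[\rm(2)] If {\rm(C1)--(C4)} hold and $S_j$ is degenerate, then for every $K>\kappa_j^*$ there is a non-linearizable $Z$ with $\kappa_j(Z)=K$ whose other pieces are linear.
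\item[\rm(3)] If one of {\rm(C1)--(C4)} fails, there is a non-linearizable $Z$ whose pieces are polynomials of degree at most three.
\end{description}
\end{thm}

Theorem~\ref{sharp} is proved in Section 4. It shows that {\it all $\mathcal C^1$ fields with a given linear part are linearizable if and only if {\rm(C1)--(C5)} hold}. If the $DX_j$ are H\"older continuous, then $\kappa_j(Z)=0$ and the Dini condition holds. Hence {\it in the H\"older, $\mathcal C^2$, $\mathcal C^\infty$ and analytic classes the exact condition is {\rm(C1)--(C4)}, and \eqref{tangent} can then always be achieved}. The equivalences in \cite{LC} are only asserted to be homeomorphisms, so \eqref{tangent} is a stronger conclusion even on $\Omega_1$.

The counterexample with a double eigenvalue in \cite[Proposition 3.1]{LC} has a remainder of order $|z|\,|\ln|z||^{-3/2}$. By Theorem~\ref{sharp} the critical exponent is $-2$ and the critical constant is $\kappa_j^*$. For a single vector field, thresholds of this kind for the existence of characteristic orbits are classical. They go back to Lonn \cite{L} (see also \cite[Chapter 2]{ZZF}) and reflect the constant $1/4$ in Kneser's oscillation criterion \cite[Chapter XI]{H}. What we add is that the same threshold governs $\Sigma$-linearization.

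Our third goal is the classification. A field is {\it locally $\Sigma$-structurally stable} if all fields near it in $\Omega_*$ are locally $\Sigma$-equivalent to it.

\begin{thm}\label{classes}
{\rm(1)} A field $Z\in\Omega_*$ is locally $\Sigma$-structurally stable if and only if it satisfies {\rm(C1)--(C5)}.

{\rm(2)} In the line case, the linearizable fields satisfying {\rm(C1)--(C4)} form exactly $31$ classes of local $\Sigma$-equivalence, $11$ without sliding and $20$ with sliding.
\end{thm}

The proof, with normal forms, is in Section 5. Statement (1) extends \cite[Theorem 1.2]{LC}, and the $11$ classes without sliding are those of \cite{LC}.

Conditions (C1)--(C5) hold for generic planar linear parts. Our last result shows that generic linearizability does not extend to $\R^3$.

\begin{thm}\label{three}
Let $\Sigma$ be a plane through the origin of $\R^3$. There is a nonempty open set of pairs of $3\times3$ matrices such that each pair is the linear part $Z_L$ of a Filippov field $Z$ with the following properties: both pieces of $Z$ are $\mathcal C^\infty$, both pieces of $Z-Z_L$ vanish to infinite order at $O$, and $Z$ is not locally $\Sigma$-equivalent to $Z_L$.
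\end{thm}

Gomide and Teixeira \cite{GT} compare the sliding foliation with its pull-back by a half-return map in their study of fold-fold points. Our proof uses two such pull-backs, which produce a $3$-web, and then the topological rigidity of webs due to Dufour (see \cite{DJ}). We prove the form of rigidity that we need.

Section 2 fixes the notions and coordinates. Sections 3 to 6 prove the four theorems in turn.

\section{Preliminaries}

\subsection{Sliding motion and $\Sigma$-equivalence}

A point of $L_j$ is a {\it crossing point} if the normal components of $X_j$ and $X_{j+1}$ have positive product there, and a {\it sliding point} otherwise. At a sliding point the {\it sliding field} is the convex combination of $X_j$ and $X_{j+1}$ that is tangent to $L_j$. As in \cite{LC}, it is taken to be zero if both normal components vanish. Its zeros are the {\it pseudoequilibria}.

\begin{df}\label{equiv}
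Two fields $Z$ and $\tilde Z$ are {\rm locally $\Sigma$-equivalent} if there is a homeomorphism $H:U\to V$ between neighborhoods of $O$, with $H(O)=O$ and $H(\Sigma\cap U)=\Sigma\cap V$, which maps the oriented orbits of $Z$ in $U\setminus\Sigma$ onto those of $\tilde Z$ in $V\setminus\Sigma$, and the oriented orbits of the sliding field of $Z$ onto those of the sliding field of $\tilde Z$.
\end{df}

Equilibria and pseudoequilibria count as orbits. Such an $H$ also preserves the orbits that cross $\Sigma$, since they are concatenations of orbits off $\Sigma$. This is the local form of the equivalence in \cite{GST}, and without sliding it is the one used in \cite{LC}. The same definitions apply to a switching plane in $\R^3$.

In the plane, $H$ permutes the germs at $O$ of the sectors and of the rays. The following numbers are therefore invariants:
\begin{description}
\setlength{\itemsep}{0pt}
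\item[$n_1(Z)$,] the number of sectors $S_j$ whose interior contains a semi-orbit tending to $O$;
\item[$n_2(Z)$,] the number of rays $L_j$ that consist of pseudoequilibria near $O$;
\item[$n_3(Z)$,] the number of pairs ($S_j$, side of $S_j$) such that $X_j$ points into $S_j$ along that side near $O$.
\end{description}
We use $n_3$ only to compare fields whose pieces are transverse to the sides of their sectors in a punctured neighborhood of $O$. For such fields, $X_j$ points inward at a point exactly when an orbit in the interior of $S_j$ has that point as its initial end.

\subsection{Logarithmic polar coordinates}

Let $X$ be one piece and $A=DX(O)$; we drop the index $j$. In the coordinates $z=e^{-s}e_\theta$ the origin corresponds to $s=+\infty$, and $X$ becomes
\begin{equation}\label{polar}
\dot s=-R(\theta)-p(s,\theta),\qquad\dot\theta=G(\theta)+q(s,\theta),
\end{equation}
where $X(z)-Az=|z|(p\,e_\theta+q\,Je_\theta)$. The functions $p,q$ and their first partial derivatives are bounded by $2\omega(e^{-s})$. In particular they tend to zero uniformly in $\theta$ as $s\to\infty$. If $G(\vartheta)=0$, then $\lambda=R(\vartheta)$ is an eigenvalue of $A$ and
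\begin{equation}\label{simple}
G'(\vartheta)={\rm tr}\,A-2\lambda=\lambda'-\lambda ,
\end{equation}
where $\lambda'$ is the other eigenvalue.

Assume (C1). Near $O$, a sliding ray consists of sliding points and every other $L_j$ consists of crossing points. On a sliding ray, with $r=|z|$, the sliding field is
\begin{equation}\label{slide}
\dot r=(\mu_j+o(1))\,r .
\end{equation}

We regard maps between rays as maps of the variable $s$. Let $\G$ be the group of germs at $+\infty$ of increasing homeomorphisms $g$ with $g(s)\to+\infty$. Let $\G_0$ be the subgroup on which $g(s)-s\to0$. A map $H$ is {\it asymptotic to the identity} if $H(s,\theta)-(s,\theta)\to0$ uniformly as $s\to\infty$. This is a restatement of \eqref{tangent}.

\section{Proof of Theorem~\ref{criterion}}

We cut the sectors into smaller ones and build the equivalence on each of them, in the tradition of \cite{F,GST,LC}. The main point is Lemma~\ref{flex}: around a characteristic ray, the equivalence can be prescribed independently on the two sides.

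A {\it cell} is a closed sector $\alpha\le\theta\le\beta$, written $[\alpha,\beta]$. Let $X,\tilde X$ be $\mathcal C^1$ fields vanishing at $O$. A {\it matching} on a cell is a homeomorphism between relative neighborhoods of $O$ in the cell that fixes $O$, preserves each side, and maps the oriented orbit arcs of $X$ onto those of $\tilde X$. Its restrictions $g_\alpha,g_\beta\in\G$ to the sides are its {\it boundary values}. The cell is {\it flexible} for $(X,\tilde X)$ if every pair in $\G\times\G$ is the pair of boundary values of a matching. It is a {\it transit cell} if $G\tilde G>0$ on $[\alpha,\beta]$.

On a transit cell the orbits near $O$ are graphs $s=\Pi_\theta(c)$ of the solutions of
\begin{equation}\label{transit-eq}
\frac{ds}{d\theta}=-\frac{R+p}{G+q},\qquad \Pi_\alpha(c)=c .
\end{equation}
Uniformly in $\theta$ we have $\Pi_\theta(c)=c-\int_\alpha^\theta R/G+o(1)$ as $c\to\infty$. In particular, when there is no characteristic ray, the holonomy satisfies
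\begin{equation}\label{hol}
\Pi(s)=s-\pi\ell+o(1),
\end{equation}
and the holonomy of $Z_L$ is $s\mapsto s-\pi\ell$.

\begin{lm}\label{transit}
On a transit cell, for each $g\in\G$ there is a matching with $g_\alpha=g$ and $g_\beta=\tilde\Pi_\beta\circ g\circ\Pi_\beta^{-1}$. It is asymptotic to the identity if $\tilde A=A$ and $g\in\G_0$.
\end{lm}

\begin{proof}
Take $H(s,\theta)=(\tilde\Pi_\theta\circ g\circ\Pi_\theta^{-1}(s),\theta)$.
\end{proof}

A cell is {\it radial} for $X$ if $R\ne0$ on $[\alpha,\beta]$ and $G(\alpha)G(\beta)\ne0$. For large $s_0$ the orbits in $[s_0,\infty)\times[\alpha,\beta]$ are then the graphs of the solutions of
\begin{equation}\label{radial}
\frac{d\theta}{ds}=F(s,\theta):=-\frac{G+q}{R+p}.
\end{equation}
With $f=-G/R$, we have $F\to f$ and $F_\theta\to f'$ uniformly as $s\to\infty$. We take $s_0$ so large that $F$ has the sign of $f$ on both sides. A side is an {\it inlet} if solutions enter the cell through it as $s$ increases, and an {\it outlet} otherwise. A solution is {\it trapped} if it stays in $(\alpha,\beta)$ for all large $s$. Trapped solutions are the semi-orbits in the cell that tend to $O$. A {\it spine} is a trapped solution $\gamma$ such that no other trapped solution lies between $\gamma$ and an outlet.

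We call a radial cell {\it simple} if $f(\alpha)f(\beta)<0$ and $f'\neq0$ on $[\alpha,\beta]$. By \eqref{simple}, every sufficiently thin cell around an eigenray of a simple nonzero eigenvalue is simple.

\begin{lm}\label{spine}
A radial cell has a spine if {\rm(a)} it is simple, or {\rm(b)} it has one inlet, one outlet and a trapped solution.
\end{lm}

\begin{proof}
(a) If $f'<0$, both sides are inlets and every solution is a spine. If $f'>0$, both sides are outlets. The initial values at $s_0$ whose solutions leave through $\alpha$, and those whose solutions leave through $\beta$, form two disjoint nonempty relatively open subsets of $[\alpha,\beta]$. Hence some solution is trapped. For large $s$ the derivative $F_\theta$ has a positive lower bound, so the distance between two distinct trapped solutions would grow exponentially. The trapped solution is therefore unique, and it is a spine.

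(b) By symmetry let $\beta$ be the outlet. Increase $s_0$ so that a trapped solution lies in $(\alpha,\beta)$ for all $s\ge s_0$. The initial values at $s_0$ whose solutions leave through $\beta$ then form an interval $(\theta^*,\beta]$ with $\theta^*>\alpha$. The solution $\gamma$ starting at $\theta^*$ is trapped. A solution above $\gamma$, continued backward, can neither meet $\gamma$ nor leave through $\beta$. So it reaches $s_0$ in $(\theta^*,\beta]$ and is not trapped.
\end{proof}

\begin{lm}\label{flex}
Let a cell be radial, with a spine, for both $X$ and $\tilde X$. Suppose that $R$, $G(\alpha)$, $G(\beta)$ have the same signs as $\tilde R$, $\tilde G(\alpha)$, $\tilde G(\beta)$ respectively. Then the cell is flexible. If moreover $\tilde X(z)=Az$ and $G$ has exactly one zero in the cell, then every pair in $\G_0\times\G_0$ is realized by a matching asymptotic to the identity.
\end{lm}

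\begin{proof}
Choose a $\mathcal C^1$ function $f_0$ on $[\alpha,\beta]$ with exactly one zero $\vartheta$ and with the signs of $f$ at $\alpha$ and $\beta$. Under the additional hypothesis take $f_0=f$. The {\it model equation} $d\theta/ds=f_0(\theta)$ has the spine $\theta\equiv\vartheta$. It suffices to match the solutions of \eqref{radial} with those of the model, with arbitrary boundary values, preserving the direction of increasing $s$. Indeed, the same can be done for $\tilde X$, and the resulting map between the orbits of $X$ and $\tilde X$ preserves the direction of time because $R\tilde R>0$. Under the additional hypothesis the model is the equation of $\tilde X$ itself.

We describe the constructions between the side $\alpha$ and the spine. The other half of the cell is symmetric, and the maps on the two halves will agree on the spine.

{\it Step 1. A matching $H_1$ that is the identity on the sides.} Increase $s_0$ so that the spine $\gamma$ of \eqref{radial} lies in $(\alpha,\beta)$ for $s\geq s_0$. Pair $\gamma$ with the constant solution $\vartheta$.

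Suppose that $\alpha$ is an outlet. By the definition of a spine, each solution below $\gamma$ is defined on an interval $[s_0,c]$ and ends at $(c,\alpha)$. Pair it with the model solution that ends at the same point.

Suppose that $\alpha$ is an inlet. Each solution below $\gamma$ begins on $[s_0,\infty)\times\{\alpha\}$ or on $\{s_0\}\times[\alpha,\gamma(s_0))$, and exists for all later $s$. In the first case pair it with the model solution that begins at the same point. In the second case move the initial value by the increasing affine map of $[\alpha,\gamma(s_0)]$ onto $[\alpha,\vartheta]$, and take the model solution that begins there.

The pairing is bijective and preserves the vertical order, and paired solutions have the same domain. For each $s\ge s_0$ it therefore induces an increasing bijection $h_s$ of $[\alpha,\beta]$, which is a homeomorphism. Let $\varphi_{s,t}$ and $\psi_{s,t}$ be the evolution maps from $t$ to $s$ of \eqref{radial} and of the model. For $\theta\in(\alpha,\beta)$ and $s$ near $t$,
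$$h_s(\theta)=\psi_{s,t}\circ h_t\circ\varphi_{t,s}(\theta).$$
So $h_s(\theta)$ is continuous in $s$ for each $\theta$, and by monotonicity it is jointly continuous. The same holds for $h_s^{-1}$. Thus $H_1(s,\theta)=(s,h_s(\theta))$ is a matching with the model.

{\it Step 2. If $f_0=f$, then $H_1$ is asymptotic to the identity.} Fix a small $\varepsilon>0$. Choose $\delta>0$ and $s_1$ such that $F$ and $f$ have the same sign and modulus at least $\delta$ whenever $s\ge s_1$ and $|\theta-\vartheta|\ge\varepsilon$. Put $T=(\beta-\alpha)/\delta$. For $s\ge s_1$ a solution meets each of the lines $\theta=\vartheta\pm\varepsilon$ at most once, and it cannot stay outside the band between them for an interval longer than $T$. Hence, after increasing $s_1$, we have $|\gamma(s)-\vartheta|<\varepsilon$ for $s\ge s_1$.

Let $s\ge s_1+T$ and $\alpha\le\theta\le\gamma(s)$. Both $\theta$ and $h_s(\theta)$ are at most $\vartheta+\varepsilon$. If both are at least $\vartheta-\varepsilon$, they differ by at most $2\varepsilon$. Otherwise one of the two paired solutions is below $\vartheta-\varepsilon$ at $s$, and so it meets the side $\alpha$ at a point $(c,\alpha)$ with $|c-s|\le T$. By construction the other passes through the same point. Gronwall's inequality gives
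$$|h_s(\theta)-\theta|\le Te^{T\max|f'|}\sup_{t\ge s-T}\ \max_{[\alpha,\beta]}|F(t,\cdot)-f| ,$$
which tends to zero as $s\to\infty$. Since $\varepsilon$ was arbitrary, $h_s\to{\rm id}$ uniformly.

{\it Step 3. A self-matching $H_2$ of the model with a prescribed boundary value.} Represent $g\in\G$ by an increasing homeomorphism of $\R$. Put
$$\eta=\sign f_0(\alpha),\qquad\tau(\theta)=\int_\alpha^\theta\frac{du}{f_0(u)},\qquad c=s-\tau(\theta).$$
As $f_0$ is $\mathcal C^1$, the function $\eta\tau$ increases from $0$ to $\infty$ on $[\alpha,\vartheta)$, and $\tau^{-1}$ is Lipschitz. So $(s,c)$ are coordinates on $\R\times[\alpha,\vartheta)$ with range $\{\eta(s-c)\ge0\}$. The solutions are the lines $c={\rm const}$, and the side $\alpha$ is $\{s=c\}$. Let
$$m(c)=\max\{c,g(c)\}+1\ \text{ if }\eta=1,\qquad m(c)=\min\{c,g(c)\}-1\ \text{ if }\eta=-1 .$$
Define $H_2(s,c)=(s',g(c))$ as follows. If $\eta(s-m(c))\ge0$, put $s'=s$. For $s$ between $c$ and $m(c)$, let $s\mapsto s'$ be the affine map that sends $c$ to $g(c)$ and fixes $m(c)$. Then $s'$ is increasing in $s$, the map $H_2$ equals $g$ on the side, and the same construction for $g^{-1}$ gives the inverse of $H_2$.

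Write $\theta'$ for the angle of the image point. If $\theta\to\vartheta$ with $s$ bounded, then $c\to-\eta\infty$. Hence eventually $s'=s$, and $\tau(\theta')=s-g(c)\to\eta\infty$. So $H_2$ extends to a homeomorphism which is the identity on $\theta=\vartheta$.

Now take a sequence of points with $s\to+\infty$. After passing to a subsequence there are two cases.
\begin{itemize}
\item If $c$ is bounded above, then $\eta=1$ and eventually $s'=s$. Both $\tau(\theta)$ and $\tau(\theta')$ tend to $+\infty$, so $\theta'-\theta\to0$.
\item If $c\to+\infty$, then $s'\ge\min\{s,c-1,g(c)-1\}\to+\infty$. Moreover $|s'-s|\le|g(c)-c|$ and $|\tau(\theta')-\tau(\theta)|\le2|g(c)-c|$.
\end{itemize}
Thus $H_2$ is continuous at $O$, as is its inverse, and $H_2$ is asymptotic to the identity when $g\in\G_0$. Using $g_\alpha$ in one half and $g_\beta$ in the other, we obtain the required matching $H_2\circ H_1$.
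\end{proof}

\begin{lm}\label{glue}
Let $Z,\tilde Z\in\Omega_*$ satisfy {\rm(C1)} and have the same sliding rays. Suppose that near $O$, on each sliding ray, the two sliding fields both point toward $O$, both point away from $O$, or both vanish identically. Suppose also that the sectors can be cut into finitely many cells, each of them a transit cell or flexible. Then $Z$ and $\tilde Z$ are locally $\Sigma$-equivalent in each of the following cases:
\begin{description}
\setlength{\itemsep}{0pt}
\item[\rm(a)] some cell is flexible;
\item[\rm(b)] all cells are transit cells and $g\circ\Pi=\tilde\Pi\circ g$ for some $g\in\G$.
\end{description}
If all cells are transit cells and $\ell\tilde\ell>0$, then {\rm(b)} holds.
\end{lm}

\begin{proof}
(a) Put the identity on the side $\beta$ of every flexible cell. Starting from such a side, move counterclockwise and extend the map by Lemma~\ref{transit} across the transit cells, until the side $\alpha$ of a flexible cell is reached. Each flexible cell now has two prescribed boundary values, which we realize by a matching.

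(b) Put $g$ on $L_0$ and extend it counterclockwise by Lemma~\ref{transit}. After one turn the boundary value is $\tilde\Pi\circ g\circ\Pi^{-1}=g$.

In both cases the matchings agree on common sides near $O$, and so define a homeomorphism between neighborhoods of $O$. It preserves $\Sigma$. It preserves the oriented orbits off $\Sigma$, because they cross the auxiliary rays transversally. It is increasing on each $L_j$, so it also preserves the oriented sliding orbits.

For the last assertion, let $P\in\G$ satisfy $P(s)>s$ for $s\ge s_0$. An increasing homeomorphism $g:[s_0,P(s_0)]\to[0,1]$ extends by $g\circ P=g+1$ to a conjugacy of $P$ with the unit translation. By \eqref{hol} this applies either to both $\Pi$ and $\tilde\Pi$ or to both of their inverses.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{criterion}}]
Assume (L1)--(L3) and take $\tilde Z=Z_L$. A sector without a characteristic ray is a transit cell. A non-degenerate sector with characteristic rays can be cut, by (C1) and (C2), into simple cells around these rays and transit cells. The simple cells are flexible by Lemmas~\ref{spine} and \ref{flex}.

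Let $S_j$ be degenerate. Since $\lambda_j\ne0$, there is an orientation preserving linear change of coordinates after which $\|A_j-\lambda_jI\|<|\lambda_j|$. This change acts on each side as a translation of $s$, so it does not affect flexibility. In the new coordinates the whole sector is radial. Since $G_j$ does not change sign, there is one inlet and one outlet. A trapped solution exists for $X_j$ by (L1), and the characteristic ray is one for $A_jz$. Hence $S_j$ is flexible by Lemmas~\ref{spine} and \ref{flex}.

The hypothesis of Lemma~\ref{glue} on the sliding fields follows from \eqref{slide} and (L2). If there is a characteristic ray, case (a) of that lemma applies. If there is none, case (b) applies, with $g={\rm id}$ by (L3) when $\ell=0$. So $Z$ is linearizable.

Conversely, let $Z$ be linearizable. In a sector without a characteristic ray, $|\dot\theta|$ has a positive lower bound near $O$, so no semi-orbit in that sector tends to $O$. Hence $n_1(Z_L)$ is the number of sectors with a characteristic ray, and only these sectors can contribute to $n_1(Z)$. The equality $n_1(Z)=n_1(Z_L)$ gives (L1). Similarly, $n_2(Z_L)$ is the number of sliding rays with $\mu_j=0$, and by \eqref{slide} only these rays can contribute to $n_2(Z)$. This gives (L2).

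Finally, suppose that there is no characteristic ray and $\ell=0$. Every point near $O$ other than $O$ lies on a small Jordan curve made of $k$ orbit arcs of $Z_L$, one across each sector. The equivalence transfers this property to $Z$, and (L3) follows.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}

We first treat degenerate sectors. The next lemma is a version of the criteria of Lonn and Kneser mentioned in Section 1.

\begin{lm}\label{kneser}
Assume {\rm(C1)} and {\rm(C2)}, and let $S_j$ be degenerate. Let $\sigma=\pm1$ be such that $\sigma G_j\ge0$.
\begin{description}
\setlength{\itemsep}{0pt}
\item[\rm(a)] If $\kappa_j(Z)<\kappa_j^*$, every sufficiently thin cell around a characteristic ray in $S_j$ is radial and has a spine.
\item[\rm(b)] If $K>\kappa_j^*$ and $X_j(z)=A_jz+\sigma KJz/\ln^2|z|$, no semi-orbit in $S_j$ tends to $O$.
\end{description}
\end{lm}

\begin{proof}
Drop the index $j$, and let $\vartheta$ be the angle of a characteristic ray. Then $(A-\lambda I)Je_\vartheta=\nu e_\vartheta$ with $|\nu|=\|A-\lambda I\|$. Consequently $G(\theta)=-\nu\sin^2(\theta-\vartheta)$ and $\sigma=-\sign\nu$. A thin cell around $\vartheta$ is radial, and in the variable $u=\sign(\nu\lambda)(\theta-\vartheta)$ equation \eqref{radial} reads
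\begin{equation}\label{riccati}
\frac{du}{ds}=\frac{|\nu|\sin^2u+\sigma q}{|R+p|}.
\end{equation}
The side with $u<0$ is an inlet and the other side is an outlet.

(a) Choose $K<\kappa^*=\lambda^2/(4|\nu|)$ such that $|q|\le K/s^2$ for large $s$. Put $b=|\lambda|/(2|\nu|)$, so that $|\nu|b^2+K<|\lambda|b$. On the curve $u=-b/s$, for large $s$, the right-hand side of \eqref{riccati} is at most
$$\frac{|\nu|b^2+K}{(|\lambda|+o(1))s^2}<\frac b{s^2}=\frac d{ds}\Big(-\frac bs\Big).$$
A solution that enters through the inlet at a large value of $s$ therefore stays below this curve and is trapped. Lemma~\ref{spine}(b) gives a spine.

(b) Here $p=0$ and $q=\sigma K/s^2$. Suppose that a semi-orbit in $S_j$ tends to $O$. Along it $\theta$ is monotone and bounded. It converges, in infinite time, to a limit $\vartheta$, which must be a zero of $G$. Thus the semi-orbit eventually solves \eqref{riccati}, with $u$ strictly increasing to $0$. In particular $w=su$ is negative. Choose $\rho\in(0,1)$ with $4\rho^2|\nu|K>\lambda^2$. For large $s$,
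$$s\frac{dw}{ds}=w+s^2\frac{du}{ds}\ge w+\frac{\rho}{|\lambda|}\big(|\nu|w^2+K\big).$$
The quadratic polynomial on the right has negative discriminant, so it has a positive minimum. Hence $w\to+\infty$, a contradiction.
\end{proof}

The next lemma is Koenigs' construction of a linearizing coordinate.

\begin{lm}\label{koenigs}
Suppose that there is no characteristic ray, $\ell\ne0$, and the Dini condition holds. Then $g\circ\Pi=g-\pi\ell$ for some $g\in\G_0$.
\end{lm}

\begin{proof}
Let $d=\pi|\ell|$, and let $P$ be the one of $\Pi^{\pm1}$ with $P(s)=s+d+o(1)$. The right-hand side of \eqref{transit-eq} differs from $-R/G$ by $O(\omega(e^{-s}))$, and its $s$-derivative is $O(\omega(e^{-s}))$. During one turn $s$ changes by a bounded amount. Integrating \eqref{transit-eq} and its variational equation over the $k$ sectors, we find a constant $C$ such that for large $s$
$$|P(s)-s-d|+|\ln P'(s)|\le\epsilon(s):=C\omega(e^{C-s}).$$
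The function $\epsilon$ is nonincreasing and integrable at $+\infty$, and $P^n(s)\ge s+nd/2$ for large $s$. So the series $\sum_{n\ge0}\epsilon(P^n(s))$ converges uniformly, and its sum tends to zero as $s\to\infty$. Therefore $g=\lim_n(P^n-nd)$ exists and $g(s)-s\to0$. The derivatives $(P^n)'$ lie between two positive constants, so $g$ is an increasing homeomorphism. By its definition, $g\circ P=g+d$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{sharp}}]
(1) Lemma~\ref{kneser}(a) gives (L1), while (L2) and (L3) are vacuous. So $Z$ is linearizable by Theorem~\ref{criterion}.

Suppose that there is a characteristic ray. Cut the sectors into thin radial cells, each around exactly one characteristic ray, and transit cells. The thin cells have spines for both $Z$ and $Z_L$, by Lemmas~\ref{spine}(a) and \ref{kneser}(a). In the proof of Lemma~\ref{glue}(a) all boundary values now belong to $\G_0$. By Lemmas~\ref{transit} and \ref{flex}, all the matchings can be taken asymptotic to the identity, which gives \eqref{tangent}. If there is no characteristic ray and the Dini condition holds, use the germ $g\in\G_0$ of Lemma~\ref{koenigs} in Lemma~\ref{glue}(b). Then \eqref{tangent} follows from Lemma~\ref{transit}.

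(2) The field $X_j$ of Lemma~\ref{kneser}(b) is $\mathcal C^1$ on $\mathcal U$, with $DX_j(O)=A_j$ and $\kappa_j=K$. It violates (L1).

(3) We consider the first of the four conditions that fails.

Suppose that (C1) fails. Put $v_j=e_{\theta_{j-1}}-e_{\theta_j}$, and let $Z^\pm$ have the pieces $A_jz\pm\langle v_j,z\rangle Jz$. Then $\dot\theta=G_j(\theta)\pm r\langle v_j,e_\theta\rangle$, and $\langle v_j,e_{\theta_{j-1}}\rangle>0>\langle v_j,e_{\theta_j}\rangle$. On a side of $S_j$ where $G_j\ne0$, the two fields cross in the same direction near $O$. On a side where $G_j=0$, the field $Z^+$ points into $S_j$ and $Z^-$ points out of it. Hence $n_3(Z^+)>n_3(Z^-)$, and $Z^+$ and $Z^-$ cannot both be equivalent to $Z_L$.

Suppose that (C2) or (C3) is the first to fail, and take the pieces $A_jz+|z|^2z$. In the first case $Z_L$ has a ray of equilibria off $\Sigma$. The field $Z$ has no equilibrium near $O$ other than $O$, because $-|z|^2$ would have to be an eigenvalue of some $A_j$. In the second case the sliding field on a ray with $\mu_j=0$ is $\dot r=r^3$, which violates (L2).

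Suppose that (C4) fails, and take the pieces $A_jz+\sigma_j|z|^2z$, where $\sigma_j$ is the sign of $G_j$ on $S_j$. Then $ds/d\theta=-R_j/G_j-e^{-2s}/|G_j|$. So $\Pi(s)<s$, which violates (L3).
\end{proof}

The Dini condition cannot simply be deleted from statement (1). Let all the pieces be $Jz-z+z/\ln|z|$. Then $ds/d\theta=1+1/s$, so $\Pi^n(s)-2\pi n\to\infty$. An equivalence satisfying \eqref{tangent} would restrict on $L_0$ to some $g\in\G_0$ with $g(\Pi^n(s))=g(s)+2\pi n$. This would force $\Pi^n(s)-2\pi n\to g(s)$.

\section{Proof of Theorem~\ref{classes}}

In the line case, under (C1) and (C2), we give each half-plane a {\it type}. The type is $\rm F$ if the eigenvalues of its matrix are not real, $\rm N^u$ if both are positive, $\rm N^s$ if both are negative, and $\rm S$ if they have opposite signs. Double eigenvalues are allowed in $\rm N^u$ and $\rm N^s$.

\begin{lm}\label{half}
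Let two linear fields on a half-plane have the same type and the same sign of $a_{21}$. The half-plane is a transit cell if the type is $\rm F$, and it is flexible otherwise.
\end{lm}

\begin{proof}
We have $G(0)=G(\pi)=a_{21}$, which settles type $\rm F$. For the other types we apply to each field separately a change $(x,y)\mapsto(c_1x+c_2y,c_3y)$ with $c_1,c_3>0$. Such changes preserve the half-plane, its sides, the sign of $a_{21}$, and flexibility.

For a node, there is an inner product in which $\langle Az,z\rangle$ is definite, and one of these changes makes that inner product Euclidean. The half-plane is then radial, and the sign of $R$ is given by the type. It has one inlet and one outlet, and an eigenray is a trapped solution. Lemmas~\ref{spine} and \ref{flex} apply.

For a saddle, move the eigenlines to $y=\pm x$. The matrix becomes $\left(\begin{smallmatrix}t&a\\a&t\end{smallmatrix}\right)$ with $|t|<|a|$, so $G=a\cos2\theta$ and $R=t+a\sin2\theta$. The sign of $G$, and the sign of $R$ at the zeros of $G$, depend only on $\sign a$. The half-plane therefore splits into three transit cells and two flexible cells. Given boundary values, carry them inward across the outer transit cells by Lemma~\ref{transit}. Choose any matching on the middle transit cell, and fill in the two flexible cells.
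\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{classes}}]
(1) Assume (C1)--(C5), and cut the sectors into simple cells and cells on which $G_j\neq0$. These properties of the cells, the set of sliding rays, and the signs of the $\mu_j$ and of $\ell$ (when defined) are given by strict inequalities in the matrices $A_j$. They persist for every $\tilde Z$ near $Z$. By Lemmas~\ref{spine}--\ref{glue}, $\tilde Z$ is equivalent to $Z$.

Conversely, let $Z$ be structurally stable, and let $\tilde Z\in\Omega_*$ have the same linear part. Take a smooth compactly supported function $\chi$ equal to $1$ near $O$. The field $Z+\chi(z/\delta)(\tilde Z-Z)$ has the germ of $\tilde Z$ at $O$, and it tends to $Z$ in $\Omega_*$ as $\delta\to0$. Hence $\tilde Z$ is equivalent to $Z$. So all fields with this linear part are equivalent to one another, and Theorem~\ref{sharp}(2),(3) gives (C1)--(C5).

(2) It suffices to classify piecewise linear fields. Using $x\mapsto-x$ we assume $a^+_{21}>0$. By Lemmas~\ref{half} and \ref{glue}, the class is then determined by the following data: the sign of $a_{21}^-$; the ordered pair of types; the sign of $\mu$ if $a^-_{21}<0$; and the sign of $\ell$ if both types are $\rm F$.

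If $a^-_{21}>0$, the rotation $z\mapsto-z$ exchanges $A^+$ and $A^-$. There are $10$ unordered pairs of types, and the pair $\{\rm F,F\}$ carries the sign of $\ell$. This gives at most $11$ classes.

If $a^-_{21}<0$, the reflection $y\mapsto-y$ exchanges the two types. It preserves the inequalities $a^+_{21}>0>a^-_{21}$ and the value of $\mu$, and it reverses the sign of $\ell$. Only the unordered pair of types and the sign of $\mu$ remain. This gives at most $20$ classes.

These classes are distinct. In an open half-plane of type $\rm F$ no semi-orbit tends to $O$. In type $\rm N^u$ only negative semi-orbits do, in type $\rm N^s$ only positive ones do, and in type $\rm S$ both kinds do. So the unordered pair of types is an invariant. The presence of sliding is an invariant, and so is the direction of sliding, which is given by $\sign\mu$. For $\{\rm F,F\}$ without sliding, the sign of $\ell$ decides whether $O$ attracts or repels.

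It remains to realize all the classes. For $c=\pm1$ the matrix
$$M(m,c,T,D)=\begin{pmatrix}m&c\,(mT-m^2-D)\\ c&T-m\end{pmatrix}$$
has trace $T$ and determinant $D$. Take $A^+=M(m,1,T^+,D^+)$ and $A^-=M(m,c,T^-,D^-)$, where
$$(T^\pm,D^\pm)=(0,1),\ (3,2),\ (-3,2),\ (0,-1)\quad\text{for the types}\quad \rm F,\ N^u,\ N^s,\ S .$$
For the classes without sliding let $(m,c)=(0,1)$. For the classes with sliding let $(m,c)=(\pm1,-1)$, so that $\mu=m$. If both types are $\rm F$, replace $T^+$ by $\pm1$ when $c=1$ and by $1$ when $c=-1$, so that $\ell\neq0$. These are normal forms for the $31$ classes.
\end{proof}

\section{Proof of Theorem~\ref{three}}

We begin with the rigidity statement. A {\it $3$-web} on a surface is a triple of pairwise transverse foliations. The argument is the usual one for the rigidity of webs (compare \cite{DJ}), followed by analytic continuation.

\begin{lm}\label{web}
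Let $D\subset\R^2$ be an open disc and $\xi\in\partial D$. Let $(\F_+,\F_-,\F_0)$ be an analytic $3$-web near $\xi$, with $\F_+$ and $\F_-$ transverse to $\partial D$ at $\xi$. Let $(\F_+,\F_-,\F_0')$ be a $\mathcal C^\infty$ $3$-web such that the tangent lines of $\F_0'$ and $\F_0$ differ exactly at the points of $D$. Then no homeomorphism defined near $\xi$ maps $(\F_+,\F_-,\F_0')$ onto an analytic $3$-web.
\end{lm}

\begin{proof}
Suppose that $H$ does. Use analytic first integrals of $\F_\pm$ as coordinates $(u,v)$ centered at $\xi$, and do the same in the target. On a small open rectangle $H(u,v)=(a(u),b(v))$, with $a$ and $b$ continuous and strictly monotone. Let $\phi$ be a $\mathcal C^\infty$ first integral of $\F'_0$ and $\tilde\phi$ an analytic first integral of its image, both without critical points. By transversality their first partial derivatives do not vanish. We have
\begin{equation}\label{func}
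\tilde\phi(a(u),b(v))=c(\phi(u,v))
\end{equation}
for a strictly monotone function $c$, which is differentiable almost everywhere.

Given $u$, choose $v$ so that $c$ is differentiable at $\phi(u,v)$. Solving \eqref{func} for $a$ shows that $a$ is differentiable at $u$. In the same way $b$ is differentiable everywhere, and then so is $c$. Differentiating \eqref{func} and eliminating $c'$ gives
\begin{equation}\label{slope}
a'(u)\,\tilde m(a(u),b(v))=b'(v)\,m(u,v),
\end{equation}
where $m=\phi_u/\phi_v$ and $\tilde m$ is the same ratio for $\tilde\phi$. Let $m_0$ be this ratio for $\F_0$. The functions $m_0$ and $\tilde m$ are analytic and nowhere zero, and $m\ne m_0$ exactly on $D$.

Choose a small $v_0$ with $(0,v_0)\notin\overline D$. For $v=v_0$ and $u$ near $0$, \eqref{slope} is an analytic differential equation for $a$. So $a$ is analytic near $0$, and by symmetry so is $b$. Therefore
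$$b'(v)\,(m-m_0)=a'(u)\,\tilde m(a(u),b(v))-b'(v)\,m_0$$
is analytic near $\xi$. It vanishes outside $D$, hence identically. Since $m\ne m_0$ on $D$, the derivative $b'$ vanishes on an interval. This contradicts the strict monotonicity of $b$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{three}}]
Use coordinates $(x,y,w)$ with $\Sigma=\{y=0\}$, and write the points of $\Sigma$ as $(x,w)$. The pieces in $y>0$ and $y<0$ are denoted by $X$ and $Y$, and their $y$-components by $X_2$ and $Y_2$.

{\it Step 1. The open set.} Consider the linear fields
$$X^0=(x-2y,\ x-y,\ y),\qquad Y^0=(x+2y,\ -x-y,\ y).$$
Both point away from $\Sigma$ where $x>0$ and toward $\Sigma$ where $x<0$. The sliding field is $x\,\partial_x$. Along the orbits starting at $(x_0,w_0)$ with $x_0>0$ we have $y(t)=\pm x_0\sin t$. They first return to $\Sigma$ at time $\pi$, and the half-return maps are $P_\pm(x,w)=(-x,w\pm2x)$.

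On the cone $C=\{(x,w):x>0,\ |w|\le x\}$, let $\F_0$ be the foliation by sliding orbits, and let $\F_\pm$ be the pull-back of the sliding foliation by $P_\pm$. These foliations have the first integrals $w$ and $w\pm2x$. By homogeneity and the compactness of $C\cap\{x=1\}$, every pair of linear fields $Z_L=(X_L,Y_L)$ near $(X^0,Y^0)$ has the following properties.
\begin{itemize}
\item On $C$ both fields point away from $\Sigma$. The half-return maps $P_\pm$ are analytic local diffeomorphisms of $C$ into $\{x<0\}$, and on $P_\pm(C)$ both fields point toward $\Sigma$.
\item The sliding field $Z_L^s$ has nonzero $x$-component on $C\cup P_+(C)\cup P_-(C)$.
\item $(\F_+,\F_-,\F_0)$ is an analytic $3$-web on $C$.
\end{itemize}
Fix such a pair.

{\it Step 2. The perturbation.} For $n\ge1$ let $B_n$ be the open ball of radius $2^{-n}/10$ about $(2^{-n},0,0)$, and let $D_n=B_n\cap\Sigma$. Choose a $\mathcal C^\infty$ function $\chi\ge0$, of small $\mathcal C^1$ norm, that is positive exactly on $\bigcup_nB_n$. Then
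$$\Phi(x,y,w)=(x,\ y,\ w+y\chi(x,y,w))$$
is a diffeomorphism that preserves each half-space and fixes $\Sigma$ pointwise. Put $Z=(\Phi_*X_L,Y_L)$. The pieces of $Z-Z_L$ are smooth and vanish for $x\le0$, so they are flat at $O$.

The fields $Z$ and $Z_L$ have the same normal components on $\Sigma$ and the same maps $P_\pm$. Their sliding fields are related by
$$Z^s=Z_L^s+\chi\,\frac{X_2Y_2}{Y_2-X_2}\,\partial_w .$$
Thus $\F_+$ and $\F_-$ are unchanged, while $\F_0$ is replaced by a foliation $\F_0'$ whose tangent line differs from that of $\F_0$ exactly on $\bigcup_nD_n$. By homogeneity, $(\F_+,\F_-,\F'_0)$ is still a $3$-web on $C$ if $\chi$ is small enough.

{\it Step 3. Non-equivalence.} Suppose that $H$ is a local $\Sigma$-equivalence from $Z$ to $Z_L$. Let $W\subset C$ be an open disc, concentric with $D_n$ and slightly larger, that meets no other $\overline{D_i}$. Take $n$ so large that $W$ and both families of return arcs from $W$ lie in a ball about $O$ on which $H$ is defined.

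No orbit of $Z$ off $\Sigma$ ends at a point of $W$. Hence no orbit of $Z_L$ off $\Sigma$ ends at a point of the open subset $H(W)$ of $\Sigma$, and so $X_2\ge0\ge Y_2$ there. On $\Sigma$ these functions are nonzero linear forms, so the inequalities are strict. The same argument gives $X_2<0<Y_2$ on $H(P_\pm(W))$. Therefore the maps $H\circ P_\pm\circ H^{-1}$ are, in some order, the two half-return maps of $Z_L$ on $H(W)$, and they are analytic local diffeomorphisms. The field $Z_L^s$ is analytic on $H(W)$ and on $H(P_\pm(W))$, and it has no zeros there because $Z^s$ has none on $W$ and $P_\pm(W)$. It follows that $H$ maps $\F_+$, $\F_-$ and $\F_0'$ onto three analytic foliations of $H(W)$.

By homogeneity, the tangent lines of these three foliations are constant along radial segments. No two of them coincide on an open set, since their preimages do not. So the closed subset $E$ of $H(W)$ where two of them are tangent is locally the zero set of a nonzero analytic function of the polar angle. The polar angle is then locally constant on $E$, and $E$ cannot contain the Jordan curve $H(\partial D_n)$.

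The foliations $\F_\pm$ are tangent to $\partial D_n$ at only finitely many points. Otherwise, by analyticity, $\partial D_n$ would be a closed leaf of a nonsingular foliation of the disc $W$. We can therefore choose $\xi\in\partial D_n$ such that $H(\xi)\notin E$ and both $\F_\pm$ are transverse to $\partial D_n$ at $\xi$. Near $\xi$ the homeomorphism $H$ maps $(\F_+,\F_-,\F_0')$ onto an analytic $3$-web, which contradicts Lemma~\ref{web}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} C. A. Buzzi, Y. R. Carvalho, Local bifurcations in a class of piecewise-smooth Filippov systems with a nonregular switching curve via a nonlinear double regularization process, arXiv:2602.04629.

\bibitem{CGP} B. Coll, A. Gasull, R. Prohens, Degenerate Hopf bifurcations in discontinuous planar systems, {\it J. Math. Anal. Appl.} {\bf 253} (2001), 671--690.

\bibitem{DJ} J.-P. Dufour, P. Jean, Rigidity of webs and families of hypersurfaces, in {\it Singularities and Dynamical Systems}, North-Holland, Amsterdam, 1985.

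\bibitem{F} A. F. Filippov, {\it Differential Equations with Discontinuous Righthand Sides}, Kluwer, Dordrecht, 1988.

\bibitem{GT} O. M. L. Gomide, M. A. Teixeira, On structural stability of 3D Filippov systems: a semi-local approach, arXiv:1708.05989.

\bibitem{GST} M. Guardia, T. M. Seara, M. A. Teixeira, Generic bifurcations of low codimension of planar Filippov systems, {\it J. Differential Equations} {\bf 250} (2011), 1967--2023.

\bibitem{H} P. Hartman, {\it Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{LST} J. Larrosa, M. A. Teixeira, T. M-Seara, Generic behavior of a piecewise smooth vector field with non-smooth switching surface, arXiv:1611.03770.

\bibitem{LC} T. Li, X. Chen, Dynamics of planar vector fields near a non-smooth equilibrium, arXiv:2005.12013.

\bibitem{L} E. R. Lonn, \"Uber singul\"are Punkte gew\"ohnlicher Differentialgleichungen, {\it Math. Z.} {\bf 44} (1939), 507--530.

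\bibitem{S} D. J. W. Simpson, On the stability of boundary equilibria in Filippov systems, arXiv:2101.04214.

\bibitem{ZZF} Z. Zhang, T. Ding, W. Huang, Z. Dong, {\it Qualitative Theory of Differential Equations}, Amer. Math. Soc., Providence, 1992.

\end{thebibliography}

\end{document}
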